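\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Minv}{\mathcal{M}_{\mathrm{inv}}(T)}
\newcommand{\glr}{\mathrm{GL}(d,\R)}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Ws}{W^s_{\mathrm{loc}}}
\newcommand{\Wu}{W^u_{\mathrm{loc}}}
\newcommand{\Hs}[2]{H^s_{#1\leftarrow #2}}
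\newcommand{\Hu}[2]{H^u_{#1\leftarrow #2}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the multifractal formalism]{A short proof of the multifractal formalism for Lyapunov exponents of fiber-bunched linear cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mohammadpour and Varandas showed that, for typical fiber-bunched cocycles, the topological entropy of a level set of the Lyapunov exponents is given both by a Legendre transform of the pressure and by a relative variational principle. We prove their theorem directly from the definition of typicality. A feedback rule produces compact invariant subsets of the level set, and a Gaussian weight shows that they carry almost all of its entropy. The proof uses no dominated subsystems, no non-additive thermodynamic formalism and no convex duality. We also recover the variational principle for the generalized singular value function.
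\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis sorts the points of a dynamical system by the value of an asymptotic quantity and asks how large each class is. For Birkhoff averages of a vector-valued observable over a mixing subshift of finite type, the answer is classical. The entropy of a level set is a Legendre transform of the pressure, and it is also the supremum of the entropies of the invariant measures with the prescribed average \cite{BSS,FFW}. Feng and Huang \cite{FH} extended this description to asymptotically additive sequences of potentials.

\smallskip
Lyapunov exponents are the non-commutative counterpart of Birkhoff averages. Let $\A:\Sigma\to\glr$ be a continuous cocycle over a subshift of finite type $(\Sigma,T)$, and put $\A^n(x)=\A(T^{n-1}x)\cdots\A(x)$. For a matrix $M$ with singular values $\sigma_1(M)\ge\dots\ge\sigma_d(M)$, write
\[
\kappa(M)=\big(\log\sigma_1(M),\dots,\log\sigma_d(M)\big).
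\]
The \emph{level sets} and the \emph{Lyapunov spectrum} of $\A$ are
\[
E(\alpha)=\Big\{x\in\Sigma:\lim_{n\to\infty}\tfrac1n\kappa(\A^n(x))=\alpha\Big\},
\qquad
L=\{\alpha\in\R^d:E(\alpha)\ne\emptyset\}.
\]
If $\A$ is dominated, then $\kappa(\A^n)$ is additive up to a bounded error and \cite{FH} applies. In general the expansion along one piece of orbit may be cancelled along the next, and this reduction fails.

\smallskip
The typical cocycles of Bonatti and Viana \cite{BV} form an open and dense set of fiber-bunched cocycles, and they need not be dominated. Park \cite{Park20} proved that they are quasi-multiplicative and obtained part of the multifractal formalism. For typical one-step cocycles the formalism is due to Mohammadpour \cite{Moh25,Moh23}, following work of B\'ar\'any, Jordan, K\"aenm\"aki and Rams \cite{BJKR} in the plane. The fiber-bunched case is the main theorem of Mohammadpour and Varandas \cite{MV}, which addresses a question of Breuillard and Sert \cite{BS}.

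The proof in \cite{MV} starts from Park's theorems on quasi-multiplicativity and proximality \cite{Park20,Park22}. It builds dominated cocycles over induced shifts, applies \cite{FH} to them, and carries pressure, entropy and exponents back to $\Sigma$. The recent work \cite{BM} on Hausdorff spectra also passes through dominated subsystems.

\smallskip
Here we give a direct proof. The upper bounds are routine, and both lower bounds come from a single compact invariant subset of $E(\alpha)$, built in three steps.
\begin{enumerate}
\item We follow the logarithms of the diagonal entries in the Gram--Schmidt decomposition of the product. Any word $J$, placed after a suitable connecting word of fixed length, adds its own vector $\kappa(J)$ to them, up to a bounded error (Proposition~\ref{prop:connect}).
\item We append long words one at a time. While the accumulated deviation $D$ from the slope $\alpha$ is small, all words are allowed. When it is large, we allow one word, which reduces it. Counting with a weight $e^{-c|D|^2}$ makes the partition function at $q=-2cD$ appear at each step, and this accounts for the Legendre transform (Proposition~\ref{prop:feedback}).
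\item Along the resulting orbits, the diagonal entries determine the singular values up to polynomial factors (Lemma~\ref{lem:triangular}). Hence the closure of these orbits lies in $E(\alpha)$.
\end{enumerate}
We quote only the existence of holonomies, which is needed to define typicality, the subadditive ergodic theorem, and the classical facts on entropy listed in Subsection~\ref{ss:entropy}. In particular, quasi-multiplicativity is proved along the way.

\smallskip
Several ideas are borrowed. The shape of the connecting word, and the use of the periodic matrix to bring vectors close to eigendirections, are due to Park \cite{Park20}. Our first step is a shortened form of his argument, in which a pigeonhole principle also gives the fixed length obtained in \cite[Section~5]{MV}. Bochi, Bonatti and D\'iaz \cite[Theorem~2]{BBD} kept Gram--Schmidt diagonal entries bounded by feedback, in order to find compact sets with zero exponents and positive entropy. Steering against the current deviation while monitoring its squared norm is the idea of Blackwell's approachability theorem \cite{Bl}. The upper bounds follow the usual arguments, as in \cite{MV}. What we add is mainly the weighted count, which shows that such a feedback construction reaches the optimal entropy.

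\smallskip
The results are stated in Section~\ref{s:statements}. Sections~\ref{s:prelim} and~\ref{s:typical} collect background on matrices, entropy and typical cocycles. Section~\ref{s:upper} contains the connecting words and the upper bounds, and Section~\ref{s:trees} describes the subsystems. The two theorems are proved in Sections~\ref{s:proofA} and~\ref{s:proofB}.

\section{Statement of the main results}\label{s:statements}

\subsection{Setting}
Throughout, $(\Sigma,T)$ is a topologically mixing two-sided subshift of finite type, with the metric $d(x,y)=2^{-\min\{|i|\,:\,x_i\ne y_i\}}$. Let $\LL_n$ be the set of admissible words of length $n$. For $I\in\LL_n$, the cylinder $[I]$ consists of the points with $x_0\cdots x_{n-1}=I$.

Let $\Minv$ be the set of invariant probability measures. For $\mu\in\Minv$, the subadditive ergodic theorem, applied to the exterior powers of $\A$, shows that $\frac1n\kappa(\A^n(x))$ converges almost everywhere and in $L^1(\mu)$. The integral of the limit is the vector of Lyapunov exponents
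\[
\chi(\mu)=\lim_{n\to\infty}\frac1n\int\kappa(\A^n(x))\,d\mu(x).
\]
If $\mu$ is ergodic, the limit is almost everywhere constant, so $\chi(\mu)\in L$.

For $q\in\R^d$, the \emph{generalized singular value function} is $\psi^q(M)=e^{\langle q,\kappa(M)\rangle}$. Its partition function and \emph{pressure} are
\[
Z_n(q)=\sum_{I\in\LL_n}\max_{x\in[I]}\psi^q(\A^n(x)),
\qquad
P(q)=\lim_{n\to\infty}\frac1n\log Z_n(q).
\]
Lemma~\ref{lem:pressure} shows that the limit exists when $\A$ is typical (Definition~\ref{def:typical}). It is denoted by $P(T,\log\Psi^q(\A))$ in \cite{MV}.

\subsection{General statements}
We write $\mathring L$ for the interior of $L$ relative to its affine hull. This is the ordinary interior whenever the latter is non-empty.

\begin{maintheorem}\label{thmA}
Let $\A:\Sigma\to\glr$ be typical and let $\alpha\in\mathring L$. Then
\begin{align*}
\htop(T,E(\alpha))
&=\inf_{q\in\R^d}\big\{P(q)-\langle q,\alpha\rangle\big\}\\
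&=\sup\big\{h_\mu(T):\mu\in\Minv,\ \chi(\mu)=\alpha\big\}.
\end{align*}
The supremum does not change if it is restricted to ergodic measures whose support is contained in $E(\alpha)$.
\end{maintheorem}

The two equalities are \cite[Theorem~A]{MV}, and the last assertion comes with our construction. The same tools give \cite[Theorem~B]{MV}.

\begin{maintheorem}\label{thmB}
If $\A:\Sigma\to\glr$ is typical and $q\in\R^d$, then
\[
P(q)=\sup\big\{h_\mu(T)+\langle q,\chi(\mu)\rangle:\mu\in\Minv\big\}.
\]
\end{maintheorem}

\section{Preliminaries}\label{s:prelim}

The letter $C$ and the constants in $O(\cdot)$ may depend on $\Sigma$, on $\A$, and on a fixed vector $\alpha$. They never depend on points, words or lengths of words. Dependence on a length $n$ is indicated by writing $C_n$ or $O_n(\cdot)$. The Euclidean norm on $\R^d$ is $|\cdot|$.

\subsection{Multilinear algebra}
Every $M\in\glr$ factors uniquely as $M=UR$, with $U$ orthogonal and $R$ upper triangular with positive diagonal. Put
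\[
\rho(M)=(\log R_{11},\dots,\log R_{dd}).
\]
With $\mathbf e_t=e_1\wedge\dots\wedge e_t$, we have for $1\le t\le d$
\begin{equation}\label{eq:sums}
\sum_{i\le t}\kappa_i(M)=\log\|M^{\wedge t}\|,
\qquad
\sum_{i\le t}\rho_i(M)=\log\|M^{\wedge t}\mathbf e_t\|.
\end{equation}
Call a family of matrices \emph{bounded} if it is relatively compact in $\glr$. By \eqref{eq:sums}, for $S,S'$ in a fixed bounded family and all $M$,
\begin{equation}\label{eq:bounded}
\kappa(SMS')=\kappa(M)+O(1),
\qquad
\rho(SM)=\rho(M)+O(1).
\end{equation}
The vectors $\kappa(M)$, and hence the set $L$, lie in the closed convex cone
\[
\mathfrak a=\{\beta\in\R^d:\beta_1\ge\dots\ge\beta_d\}.
\]
The next lemma is a quantitative form of the familiar fact that the exponents of a triangular cocycle can be read on its diagonal.

\begin{lem}\label{lem:triangular}
Let $M_0,M_1,\ldots\in\glr$ and $\gamma_{j,l}=\rho(M_l)-\rho(M_j)$. Suppose that $\|(M_{j+1}M_j^{-1})^{\pm1}\|\le c$ and $\operatorname{dist}(\gamma_{j,l},\mathfrak a)\le c$ for all $j<l$. Then
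\[
|\kappa(M_lM_j^{-1})-\gamma_{j,l}|\le c'\log(l-j+1)\qquad\text{for all }j<l,
\]
where $c'$ depends only on $c$ and $d$.
\end{lem}

\begin{proof}
Write $M_j=U_jR_j$ as above. The triangular matrix $R_lR_j^{-1}$ has the same singular values as $M_lM_j^{-1}$, and the logarithms of its diagonal entries form the vector $\gamma_{j,l}$. Fix $t$ and let $d_t=\binom dt$. In the lexicographically ordered basis, $(R_lR_j^{-1})^{\wedge t}$ is upper triangular. Divide it by its first diagonal entry and call the result $Y_{j,l}$. Then
\[
Y_{j,l}=Y_{l-1,l}\cdots Y_{j,j+1}.
\]
The first hypothesis bounds all entries of the factors. The second bounds the diagonal entries of every $Y_{j,l}$, since for a vector in $\mathfrak a$ the largest sum of $t$ coordinates is that of the first $t$.

Expand an entry of the product. Its non-zero terms correspond to monotone sequences of indices, so there are at most $(l-j+2)^{d_t}$ of them. Each term consists of fewer than $d_t$ off-diagonal entries and at most $d_t$ runs of diagonal entries. The product over a run is a diagonal entry of some $Y_{j',l'}$. So all terms are uniformly bounded, and
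\[
1\le\|Y_{j,l}\|\le c''(l-j+2)^{d_t}.
\]
Now take logarithms and use \eqref{eq:sums}.
\end{proof}

\subsection{Topological entropy of subsets}\label{ss:entropy}
Let $\htop(T,Y)$ be Bowen's entropy of a set $Y\subset\Sigma$, and let $\LL_n(Y)$ be the set of $I\in\LL_n$ with $[I]\cap Y\ne\emptyset$. We use two classical facts.
\begin{itemize}
\item[(E1)] One has $\htop(T,\bigcup_mY_m)=\sup_m\htop(T,Y_m)$ for countable unions. If $Y\neq\emptyset$, then $0\le\htop(T,Y)\le\limsup_n\frac1n\log\#\LL_n(Y)$.
\item[(E2)] If $X\ne\emptyset$ is compact and $T(X)\subset X$, then there is an ergodic $\mu\in\Minv$, supported in $X$, with $h_\mu(T)=\htop(T,X)=\lim_n\frac1n\log\#\LL_n(X)$.
\end{itemize}
For (E1) and the second equality in (E2), see \cite{Bowen,Pesin}. The first equality in (E2) is the variational principle for entropy, whose supremum is attained because $T$ is expansive \cite[Chapter~8]{Walters}.

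\section{Bunching and typicality}\label{s:typical}

\subsection{Holonomies}
Let $\Ws(x)$ and $\Wu(x)$ be the sets of points that agree with $x$ in all coordinates $i\ge0$ and $i\le0$, respectively. The cocycle $\A$ is \emph{fiber-bunched} if, for some $\omega>0$, it is $\omega$-H\"older and $\|\A(x)\|\,\|\A(x)^{-1}\|<2^\omega$ for all $x$. In this case the \emph{holonomies}
\[
\Hs yx=\lim_{n\to\infty}\A^n(y)^{-1}\A^n(x),
\qquad
\Hu yx=\lim_{n\to\infty}\A^n(T^{-n}y)\,\A^n(T^{-n}x)^{-1}
\]
exist whenever $x_i=y_i$ for all large $i$, respectively for all large $-i$. They have the following properties; see \cite{BV} or \cite[Section~2.2]{Park20}.
\begin{itemize}
\item[(H1)] For $H=H^s$ or $H^u$, one has $H_{x\leftarrow x}=\Id$ and $H_{z\leftarrow y}H_{y\leftarrow x}=H_{z\leftarrow x}$.
\item[(H2)] For $H=H^s$ or $H^u$, one has $\A^n(y)H_{y\leftarrow x}=H_{T^ny\leftarrow T^nx}\A^n(x)$.
\item[(H3)] For each $\ell\ge0$, the map $H^s$ is continuous, hence bounded, on the compact set of pairs that agree for $i\ge\ell$. The same holds for $H^u$ on the pairs that agree for $i\le-\ell$.
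\end{itemize}
Property (H3) is usually stated for $\ell=0$, and the general case follows from (H2).

\subsection{Typical cocycles}

\begin{defn}\label{def:typical}
A fiber-bunched cocycle is \emph{typical} if there are a periodic point $p$, of period $r$, an integer $\ell\ge1$, and a point $z$ with $z_i=p_i$ for $|i|\ge\ell$, such that the matrices
\[
\Lambda=\A^r(p),\qquad \widetilde H=\Hs pz\Hu zp
\]
satisfy the following for every $1\le t\le d$:
\begin{itemize}
\item[(i)] (pinching) the eigenvalues of $\Lambda^{\wedge t}$ are simple and have distinct moduli;
\item[(ii)] (twisting) in an eigenbasis of $\Lambda^{\wedge t}$, no entry of $\widetilde H^{\wedge t}$ vanishes.
\end{itemize}
\end{defn}

\begin{rem}
Both conditions are automatic for $t=d$. The twisting condition in \cite{MV} requires any $i$ images of eigenvectors under $\widetilde H^{\wedge t}$, together with any $\binom dt-i$ eigenvectors, to be linearly independent. Condition (ii) is the case $i=1$. Thus every cocycle that is typical in the sense of \cite{MV} is covered here.
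\end{rem}

From now on $\A$ is typical, and $p,r,\ell,z$ are fixed.

\subsection{Bounded distortion}
Let $J\in\LL_n$ and $x,y\in[J]$. Let $w$ agree with $x$ for $i<n$ and with $y$ for $i\ge0$. By (H2),
\[
\A^n(y)=\Hs{T^ny}{T^nw}\Hu{T^nw}{T^nx}\,\A^n(x)\,\Hu xw\Hs wy,
\]
and the four holonomies are bounded by (H3). Choose a point $x_J\in[J]$ and set $\kappa(J)=\kappa(\A^n(x_J))$. Then
\begin{equation}\label{eq:distortion}
\kappa(\A^n(x))=\kappa(J)+O(1)\qquad\text{for all }x\in[J].
\end{equation}

\section{Connecting words and the upper bound}\label{s:upper}

\subsection{Connecting words}
Our connecting word follows $p$ for $a$ periods, makes the excursion prescribed by $z$, and follows $p$ for $b$ periods. We keep $a+b$ fixed and slide the excursion to a good position.

\begin{lem}\label{lem:slide}
There is a bounded neighborhood $\mathcal N$ of $\widetilde H$ such that, for every large $m$, the following holds with some $c=c(m)>0$. Given non-zero vectors $v_t\in\wedge^t\R^d$ and non-zero linear functionals $\phi_t$ on $\wedge^t\R^d$, $1\le t\le d$, there are integers $a,b\ge m$ with $a+b=3m$ and
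\[
\big|\phi_t\big((\Lambda^bG\Lambda^a)^{\wedge t}v_t\big)\big|\ge c\,\|\phi_t\|\,\|v_t\|
\qquad\text{for all }t\text{ and all }G\in\mathcal N.
\]
\end{lem}

\begin{proof}
Use coordinates in an eigenbasis of $\Lambda^{\wedge t}$, with eigenvalues $\lambda_i$. By twisting, we can choose $\mathcal N$ and $\theta>1$ so that all entries of $G^{\wedge t}$ have modulus in $[1/\theta,\theta]$ for all $G\in\mathcal N$ and all $t$. Put $\Theta=2\cdot4^d\theta^2$. Call a non-zero vector or functional \emph{peaked} if one coordinate is at least $\Theta$ times as large in modulus as each of the others.

Suppose that $\phi$ and $v$ are peaked. One term of $\sum_{i,j}\phi_i(G^{\wedge t})_{ij}v_j$ has modulus at least $\|\phi\|_\infty\|v\|_\infty/\theta$. There are fewer than $4^d$ other terms, each of modulus at most $\theta\|\phi\|_\infty\|v\|_\infty/\Theta$. Hence
\begin{equation}\label{eq:peaked}
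|\phi(G^{\wedge t}v)|\ge\|\phi\|_\infty\|v\|_\infty/(2\theta).
\end{equation}

Now let $v$ be any non-zero vector. If $(\Lambda^{\wedge t})^av$ is not peaked, then
\[
\Theta^{-1}\le|\lambda_i/\lambda_j|^a\,|v_i/v_j|\le\Theta
\]
for some $i\ne j$ with $v_iv_j\ne0$. By pinching, the number of such integers $a$ is bounded independently of $v$. The same holds for functionals. So, when $m$ is large, one of the $m+1$ pairs $(a,b)$ in the statement makes $(\Lambda^{\wedge t})^av_t$ and $\phi_t\circ(\Lambda^{\wedge t})^b$ peaked for all $t$. Apply \eqref{eq:peaked} to them. Since $a,b\le2m$, their norms are comparable to $\|v_t\|$ and $\|\phi_t\|$.
\end{proof}

\begin{prop}\label{prop:connect}
There is $k\ge1$ with the following property. For all $x\in\Sigma$, $M\in\glr$, $n\ge1$ and $J\in\LL_n$, there is $y\in\Wu(x)$ with $T^ky\in[J]$ and
\[
\rho\big(\A^{k+n}(y)\Hu yx\,M\big)=\rho(M)+\kappa(J)+O(1),
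\]
where the error is bounded independently of $x$, $M$, $n$ and $J$.
\end{prop}

\begin{proof}
Fix $\tau\ge1$ such that the $\tau$-th power of the transition matrix is positive. Choose $x'\in\Wu(x)$ with $\xi:=T^\tau x'\in\Ws(p)$, and $\eta\in\Wu(p)$ with $T^\tau\eta\in[J]$. Set
\[
F=\Hs p\xi\,\A^\tau(x')\Hu{x'}x,
\qquad
B=\A^{\tau+n}(\eta)\Hu\eta p.
\]
Then $F$ is bounded, and $\kappa(B)=\kappa(J)+O(1)$ by \eqref{eq:bounded} and \eqref{eq:distortion}.

For $a,b\ge m\ge\ell$, put $\xi_a=T^{ra}\xi$ and $\eta_b=T^{-rb}\eta$. Let $w$ agree with $\xi_a$ for $i\le-\ell$, with $z$ for $|i|\le\ell$, and with $\eta_b$ for $i\ge\ell$. These prescriptions coincide at $i=\pm\ell$, so $w\in\Sigma$. Define
\[
G=\Hu p{\eta_b}\Hs{\eta_b}w\Hu w{\xi_a}\Hs{\xi_a}p.
\]
The triple $(\xi_a,w,\eta_b)$ agrees with $(p,z,p)$ in the coordinates $|i|\le m$. By (H3), $G\to\widetilde H$ as $m\to\infty$, uniformly in all the data. Fix $m$, once and for all, so large that $G\in\mathcal N$ always holds and Lemma~\ref{lem:slide} applies. Let $k=2\tau+3rm$.

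For $a+b=3m$, put $y=T^{-\tau-ra}w$. Then $y\in\Wu(x)$ and $T^ky\in\Ws(T^\tau\eta)\subset[J]$. By (H1) and (H2),
\begin{align*}
\A^{\tau+ra}(y)\Hu yx
&=\Hu w{\xi_a}\A^{ra}(\xi)\,\A^\tau(x')\Hu{x'}x
=\Hu w{\xi_a}\Hs{\xi_a}p\,\Lambda^aF,\\
\A^{rb+\tau+n}(w)
&=S\,\A^{\tau+n}(\eta)\,\A^{rb}(\eta_b)\Hs{\eta_b}w
=SB\Lambda^b\,\Hu p{\eta_b}\Hs{\eta_b}w,
\end{align*}
where $S=\Hs{T^{k+n}y}{T^{\tau+n}\eta}$ is bounded. Multiplying the two lines gives
\begin{equation}\label{eq:factor}
\A^{k+n}(y)\Hu yx=SB\,(\Lambda^bG\Lambda^a)\,F.
\end{equation}

It remains to choose $a$ and $b$, on which $F$ and $B$ do not depend. Let $v_t=(FM)^{\wedge t}\mathbf e_t$. Let $\phi_t=\langle u_t,B^{\wedge t}(\cdot)\rangle$, where the unit vector $u_t$ is chosen so that $\|\phi_t\|=\|B^{\wedge t}\|$. With $a,b$ from Lemma~\ref{lem:slide},
\[
c\,\|B^{\wedge t}\|\,\|v_t\|
\le\big\|(B\Lambda^bG\Lambda^aFM)^{\wedge t}\mathbf e_t\big\|
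\le C\,\|B^{\wedge t}\|\,\|v_t\|
\]
for all $t$; the second inequality holds because $\Lambda^bG\Lambda^a$ is bounded. By \eqref{eq:sums}, this says that $\rho(B\Lambda^bG\Lambda^aFM)=\rho(FM)+\kappa(B)+O(1)$. The claim follows from \eqref{eq:factor} and \eqref{eq:bounded}.
\end{proof}

\subsection{Existence of the pressure}

\begin{lem}\label{lem:pressure}
The functions $\frac1n\log Z_n$ converge uniformly on compact subsets of $\R^d$.
\end{lem}

\begin{proof}
Let $I\in\LL_l$, $J\in\LL_n$ and $x=x_I$. By the singular value decomposition, there is an orthogonal $U$ such that $M=\A^l(x)U$ has $\rho(M)=\kappa(I)$. Apply Proposition~\ref{prop:connect} to $T^lx$, $M$ and $J$. The point $y'=T^{-l}y$ lies in $\Wu(x)\cap[IKJ]$ for some $K\in\LL_k$, and
\[
\A^{l+k+n}(y')\Hu{y'}x\,U=\A^{k+n}(y)\Hu y{T^lx}\,M.
\]
By \eqref{eq:sums}, each partial sum of $\kappa(IKJ)$ is therefore at least that of $\kappa(I)+\kappa(J)$, up to $O(1)$. Submultiplicativity of the norm gives the reverse inequality. Thus
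\[
\kappa(IKJ)=\kappa(I)+\kappa(J)+O(1).
\]
Summing over $I$ and $J$ gives $Z_{l+k+n}(q)\ge c_qZ_l(q)Z_n(q)$ for some $c_q>0$. So the sequence $\log(c_qZ_{n-k}(q))$, $n>k$, is superadditive, and Fekete's lemma gives pointwise convergence. Since $\kappa(\A^n(x))=O(n)$, the functions $\frac1n\log Z_n$ are bounded at $0$ and have a common Lipschitz constant. Hence the limit is finite and the convergence is locally uniform.
\end{proof}

\subsection{Upper bound on the entropy of level sets}

\begin{prop}\label{prop:upper}
For all $q\in\R^d$, $\alpha\in L$ and $\mu\in\Minv$,
\[
\htop(T,E(\alpha))\le P(q)-\langle q,\alpha\rangle
\qquad\text{and}\qquad
h_\mu(T)\le P(q)-\langle q,\chi(\mu)\rangle.
\]
\end{prop}

\begin{proof}
Fix $\eps>0$. Let $Y_m$ be the set of points with $\psi^q(\A^n(x))\ge e^{n(\langle q,\alpha\rangle-\eps)}$ for all $n\ge m$. Then $E(\alpha)\subset\bigcup_mY_m$, and $\#\LL_n(Y_m)\le Z_n(q)e^{-n(\langle q,\alpha\rangle-\eps)}$ for $n\ge m$. The first inequality follows from (E1) on letting $\eps\to0$. For the second, concavity of the logarithm gives
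\[
-\sum_{I\in\LL_n}\mu([I])\log\mu([I])+\int\langle q,\kappa(\A^n(x))\rangle\,d\mu(x)\le\log Z_n(q).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Subsystems defined by trees}\label{s:trees}

\subsection{Construction of the subsystems}
For $x\in\Wu(p)$ and $j\ge0$, put
\[
M_j(x)=\A^j(x)\Hu xp.
\]
If $y$ agrees with $x$ in all coordinates $i\le j$, then (H1) and (H2) give
\begin{equation}\label{eq:M}
M_j(y)=\Hu{T^jy}{T^jx}M_j(x),
\end{equation}
and this holonomy is bounded.

Fix $n\ge1$ and let $N=n+k$. We build a rooted tree whose vertices are labelled by points of $\Wu(p)$, and we denote a vertex and its label by the same letter. The root, of generation $0$, is $p$. A vertex $x$ of generation $m$ has one child $x^J$ for each $J\in\LL_n$. To define it, apply Proposition~\ref{prop:connect} to $T^{mN}x$, $M_{mN}(x)$ and $J$, and set $x^J=T^{-mN}y$. Thus $x^J$ agrees with $x$ for $i\le mN$, and it reads $J$ in the positions $mN+k\le i<(m+1)N$.

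For a vertex $x$ of generation $m$, write $\rho_x=\rho(M_{mN}(x))$. This vector vanishes at the root. By Proposition~\ref{prop:connect} and \eqref{eq:M},
\begin{equation}\label{eq:step}
\rho_{x^J}=\rho_x+\kappa(J)+O(1).
\end{equation}

A \emph{subtree} $\GG$ is obtained by keeping the root and, recursively, at least one child of each kept vertex. Let $\GG_m$ be its $m$-th generation. The vertices $x^{(0)},x^{(1)},\dots$ of an infinite branch of $\GG$ converge to a point $x\in\Wu(p)$, which we call an \emph{end} of $\GG$. It agrees with $x^{(m)}$ for $i\le mN$, so \eqref{eq:M} gives
\begin{equation}\label{eq:end}
\rho(M_{mN}(x))=\rho_{x^{(m)}}+O(1).
\end{equation}
Let $X_\GG$ be the closure of the union of the forward orbits of all ends. It is compact and forward invariant. Every vertex of $\GG_m$ lies on an infinite branch, and distinct vertices of $\GG_m$ read distinct words in the positions $0\le i<mN$. By (E2),
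\begin{equation}\label{eq:growth}
\htop(T,X_\GG)\ge\limsup_{m\to\infty}\frac1{mN}\log\#\GG_m.
\end{equation}

\subsection{Approximation by ergodic measures}
The next lemma is needed only for Theorem~\ref{thmB} and for the case of Theorem~\ref{thmA} in which $L$ has empty interior.

\begin{lem}\label{lem:cube}
Let $\beta\in\R^d$, and let $\JJ\subset\LL_n$ be a non-empty set with $|\kappa(J)-\beta|\le\sqrt d$ for all $J\in\JJ$. Then some ergodic $\mu\in\Minv$ satisfies
\[
Nh_\mu(T)\ge\log\#\JJ
\qquad\text{and}\qquad
N\chi(\mu)=\beta+O(1).
\]
\end{lem}

\begin{proof}
At each vertex keep the children indexed by $\JJ$, and let $x$ be an end of this subtree $\GG$. For every $j\ge0$ we have $\kappa(\A^N(T^{jN}x))=\beta+O(1)$. We claim that, for $m\ge1$ and $1\le t\le d$,
\[
\log\big\|\A^{mN}(T^{jN}x)^{\wedge t}\big\|=m(\beta_1+\dots+\beta_t)+O(m).
\]
The upper bound is submultiplicativity. The lower bound follows from \eqref{eq:sums}, \eqref{eq:step} and \eqref{eq:end}, because this matrix sends $M_{jN}(x)^{\wedge t}\mathbf e_t$ to $M_{(j+m)N}(x)^{\wedge t}\mathbf e_t$. By \eqref{eq:bounded}, we get $|\kappa(\A^{mN}(y))-m\beta|\le Cm+C_n$ for all $y$ in the forward orbit of $x$. By continuity, this holds for all $y\in X_\GG$. The measure given by (E2) thus has the required exponents, and \eqref{eq:growth} bounds its entropy.
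\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{s:proofA}

Fix $\alpha\in\mathring L$ and put
\[
s=\inf_{q\in\R^d}\{P(q)-\langle q,\alpha\rangle\}.
\]
By Proposition~\ref{prop:upper}, the other two quantities in Theorem~\ref{thmA} are at most $s$. In particular, $0\le s\le P(0)$. It suffices to find, for each $\eps>0$, a subtree $\GG$ with
\begin{equation}\label{eq:goal}
\htop(T,X_\GG)\ge s-2\eps
\qquad\text{and}\qquad
X_\GG\subset E(\alpha).
\end{equation}
Indeed, this gives $\htop(T,E(\alpha))\ge s-2\eps$. Moreover, (E2) provides an ergodic measure $\mu$ supported in $X_\GG$ with $h_\mu(T)\ge s-2\eps$, and necessarily $\chi(\mu)=\alpha$.

Let $V$ be the linear span of $L-\alpha$, and let $\pi$ be the orthogonal projection onto $V$. If $L$ has non-empty interior, then $\pi=\Id$. The \emph{deviation} of a vertex $x$ of generation $m$ is
\[
D(x)=\pi(\rho_x-mN\alpha).
\]

\subsection{The feedback rule}

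\begin{prop}\label{prop:feedback}
Let $\eps>0$. For every large $n$, there is a subtree $\GG$ on which $D$ is bounded and for which $\htop(T,X_\GG)\ge s-2\eps$.
\end{prop}

\begin{proof}
By \eqref{eq:step}, the increments at any vertex $x$ satisfy
\[
\Delta_J:=D(x^J)-D(x)=\pi(\kappa(J)-n\alpha)+O(1).
\]
Let $(u_i)$ be an orthonormal basis of $V$. Choose $\delta>0$ so that all the vectors $\alpha\pm2\delta\sqrt d\,u_i$ belong to $L$, and put $q_0=(s+1)/\delta$. We claim that, for large $n$, at every vertex and for every $q\in V$,
\begin{align}
\max_{J\in\LL_n}\langle q,\Delta_J\rangle&\ge\delta n|q|,\label{eq:one}\\
\sum_{J\in\LL_n}e^{\langle q,\Delta_J\rangle}&\ge e^{n(s-\eps)}\qquad\text{if }|q|\le q_0.\label{eq:all}
\end{align}
For \eqref{eq:one}, fix a point in each set $E(\alpha\pm2\delta\sqrt d\,u_i)$. When $n$ is large, its initial word $J$ satisfies $|\Delta_J/n\mp2\delta\sqrt d\,u_i|\le\delta$. Given $q\ne0$, take the word for which $\pm\langle q,u_i\rangle\ge|q|/\sqrt d$. For \eqref{eq:all}, note that the sum equals $Z_n(q)e^{-n\langle q,\alpha\rangle+O(|q|)}$, and use Lemma~\ref{lem:pressure} and the definition of $s$.

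Fix such an $n$, and let $\Gamma>0$ bound all the norms $|\Delta_J|$ at all vertices. To a vertex $x$ attach a weight and a parameter,
\[
g(x)=e^{-|D(x)|^2/\Gamma^2},
\qquad
q(x)=-2D(x)/\Gamma^2\in V.
\]
Expanding $|D(x)+\Delta_J|^2$ gives
\begin{equation}\label{eq:weight}
g(x^J)\ge g(x)\,e^{\langle q(x),\Delta_J\rangle-1}.
\end{equation}
Define $\GG$ by the following rule.
\begin{itemize}
\item If $|q(x)|\le q_0$, keep all children of $x$. By \eqref{eq:all} and \eqref{eq:weight}, their total weight is at least $g(x)e^{n(s-\eps)-1}$. Their deviations have norm at most $q_0\Gamma^2/2+\Gamma$.
\item If $|q(x)|>q_0$, keep one child that attains the maximum in \eqref{eq:one} for $q=q(x)$. By \eqref{eq:weight}, its weight is at least $g(x)e^{n(s+1)-1}\ge g(x)e^{ns}\ge g(x)$. In particular, its deviation has norm at most $|D(x)|$.
\end{itemize}
The root has deviation $0$, so by induction $|D|\le q_0\Gamma^2/2+\Gamma$ on $\GG$. In both cases, passing from a vertex to its kept children multiplies the total weight by at least $e^{n(s-\eps)-1}$. Since $g\le1$,
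\[
\#\GG_m\ge\sum_{x\in\GG_m}g(x)\ge e^{m(n(s-\eps)-1)}.
\]
By \eqref{eq:growth}, $\htop(T,X_\GG)\ge(n(s-\eps)-1)/(n+k)$, which is at least $s-2\eps$ for large $n$.
\end{proof}

\subsection{The subsystem lies in the level set}
Let $\GG$ be given by Proposition~\ref{prop:feedback}. For an end $x$ of $\GG$ and $0\le j<l$, put $\gamma_{j,l}=\rho(M_l(x))-\rho(M_j(x))$. Since $D$ is bounded on $\GG$, \eqref{eq:end} and \eqref{eq:bounded} give
\begin{equation}\label{eq:gamma}
\pi\big(\gamma_{j,l}-(l-j)\alpha\big)=O_n(1).
\end{equation}

\smallskip
\emph{Case 1: $V=\R^d$.} As $\alpha\in\mathfrak a$, the vectors $\gamma_{j,l}$ stay within distance $O_n(1)$ of $\mathfrak a$. So Lemma~\ref{lem:triangular} applies to the products $M_l(x)M_j(x)^{-1}=\A^{l-j}(T^jx)$. Together with \eqref{eq:gamma}, it gives
\begin{equation}\label{eq:log}
\big|\pi\big(\kappa(\A^l(y))-l\alpha\big)\big|\le C_n\log(l+1)\qquad\text{for all }l\ge1
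\end{equation}
whenever $y$ is in the forward orbit of an end. By continuity, \eqref{eq:log} holds for all $y\in X_\GG$. Since $\pi=\Id$, we obtain $X_\GG\subset E(\alpha)$.

\smallskip
\emph{Case 2: $V\ne\R^d$.} We check that the directions orthogonal to $V$ need no feedback. Given any word $J$, of length $|J|$, apply Lemma~\ref{lem:cube} with $\JJ=\{J\}$ and $\beta=\kappa(J)$. The resulting measure is ergodic, so $\chi(\mu)\in L\subset\alpha+V$. Hence
\begin{equation}\label{eq:transverse}
(\Id-\pi)\big(\kappa(J)-|J|\alpha\big)=O(1)\qquad\text{for all words }J.
\end{equation}
Combining this with \eqref{eq:step}, \eqref{eq:end} and \eqref{eq:gamma}, we get
\[
|\gamma_{j,l}-(l-j)\alpha|\le C(l-j)/N+C_n.
\]
By pinching, the Lyapunov vector $\beta_p\in L$ of $p$ has strictly decreasing coordinates. For small $\lambda>0$, the vector $\alpha'=\alpha-\lambda(\beta_p-\alpha)$ lies in $L\subset\mathfrak a$. Thus $\alpha=(\alpha'+\lambda\beta_p)/(1+\lambda)$ is an interior point of $\mathfrak a$. Take $n$ so large that the closed ball of radius $C/N$ about $\alpha$ lies in $\mathfrak a$. Then $\operatorname{dist}(\gamma_{j,l},\mathfrak a)\le C_n$, so \eqref{eq:log} holds on $X_\GG$ as in Case~1. Together with \eqref{eq:transverse} and \eqref{eq:distortion}, this gives $X_\GG\subset E(\alpha)$.

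\smallskip
In both cases \eqref{eq:goal} holds, and Theorem~\ref{thmA} follows. \qed

\section{Variational principle for the pressure}\label{s:proofB}

We now prove Theorem~\ref{thmB}. By Proposition~\ref{prop:upper}, the supremum is at most $P(q)$. For the converse, fix $q$ and allow the constants to depend on it. The vectors $\kappa(J)$, $J\in\LL_n$, are covered by $O(n^d)$ unit cubes. Take a cube with the largest contribution to $Z_n(q)$. Let $\beta$ be its center, and let $\JJ$ be the set of $J\in\LL_n$ with $\kappa(J)$ in this cube. For $n\ge2$,
\[
\log\#\JJ+\langle q,\beta\rangle\ge\log Z_n(q)-O(\log n).
\]
The measure $\mu$ given by Lemma~\ref{lem:cube} therefore satisfies
\[
h_\mu(T)+\langle q,\chi(\mu)\rangle\ge\frac{\log Z_n(q)-O(\log n)}{n+k}.
\]
The right-hand side tends to $P(q)$ as $n\to\infty$. \qed

\end{document}
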